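\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Whitney's theorem for curves in the Heisenberg group]{A short proof of Whitney's extension theorem for curves in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58C25, 53C17}
\keywords{Whitney extension theorem; Heisenberg group; finiteness principle}

\begin{document}

\begin{abstract}
Zimmerman characterized the restrictions of horizontal $C^m$ curves in the Heisenberg group to compact sets with finitely many isolated points. We give a short proof of his theorem. The only extension result it uses is Whitney's theorem for real valued functions of one variable. The same construction gives the finiteness principle for $C^{m,\sqrt\omega}$ horizontal curves. An example shows that the hypothesis on isolated points cannot be dropped when $m\ge2$.
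\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subseteq\R$ be a nonempty compact set and $m$ a positive integer.

\smallskip
\noindent\textbf{Whitney's question.} Which functions on $K$ are restrictions of $C^m$ functions on $\R$?
\smallskip

Whitney first treated the problem in which the derivatives are prescribed as well \cite{W1}. He then found a criterion that involves only the values of the function.

\begin{theorem}[\cite{W2}]\label{t-whitney}
A continuous function $f:K\to\R$ has a $C^m$ extension to $\R$ if and only if its $m$th divided differences converge uniformly on $K$.
\end{theorem}

The problem in $\R^n$ was solved by Fefferman \cite{F}. For maps into the Heisenberg group $\H$, the extension must also satisfy a differential constraint.

\smallskip
\noindent\textbf{Whitney's question in $\H$.} Which maps $\g:K\to\H$ are restrictions of horizontal $C^m$ curves?
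\smallskip

We write $C^m_\H(K)$ for the set of these maps. The version with prescribed derivatives was settled by Zimmerman for $m=1$ \cite{Z1} and by Pinamonti, Speight, and Zimmerman for all $m$ \cite{PSZ}. It requires an area/velocity, or $A/V$, condition on Taylor polynomials. Zimmerman then introduced a discrete form of this condition (Definition~\ref{d-discrete}) and proved the following result, which is the main subject of this paper. Numbered references to \cite{Z2} are to its arXiv version.

\begin{theorem}[{\cite[Theorem 1.5]{Z2}}]\label{t-main}
Let $K\subseteq\R$ be a compact set with finitely many isolated points. A continuous map $\g:K\to\H$ belongs to $C^m_\H(K)$ if and only if
\begin{enumerate}
\item its $m$th divided differences converge uniformly on $K$, and
\item it satisfies the discrete $A/V$ condition on $K$.
\end{enumerate}
\end{theorem}

The proof in \cite{Z2} compares the discrete condition with the one for Taylor polynomials, builds a Whitney field for the vertical coordinate, and then invokes the extension theorem of \cite{PSZ}, which carries out the construction of the curve. We derive Theorem~\ref{t-main} directly from Theorem~\ref{t-whitney}, construction included.

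The plan is that of \cite{PSZ}: extend the two planar coordinates, perturb them in each gap of $K$ so that they sweep out the right area, and lift. Three changes make the argument short.

First, we measure the error in area against the planar extension itself. One integration by parts compares this error with the discrete one. No group translations or inequalities for polynomials are needed.

Second, we correct the area without distinguishing cases. In \cite{PSZ}, the perturbation depends on which term of the velocity dominates, and its support is located using Markov's inequality. Here we observe that the test curves of area greater than $1$ form an open set. A nonzero linear functional cannot vanish on an open set, so one test curve controls both the linear and the quadratic term in the change of area.

Third, we define the vertical coordinate by a single integral over $\R$. It is then automatically of class $C^m$, and only its values on $K$ have to be checked. No Whitney field is needed.

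The same construction gives the next two results.

\begin{theorem}[{\cite[Theorem 1.4]{Z2}}]\label{t-one}
Let $K\subseteq\R$ be any compact set. A continuous map $\g=(f,g,h):K\to\H$ belongs to $C^1_\H(K)$ if and only if the first divided differences of $f$ and $g$ converge uniformly on $K$ and
\begin{equation}\label{e-pansu}
h(b)-h(a)-2\bigl(f(b)g(a)-f(a)g(b)\bigr)=o\bigl((b-a)^2\bigr)
\end{equation}
uniformly for $a,b\in K$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{Z2}}]\label{t-finite}
Let $K\subseteq\R$ be a compact set with finitely many isolated points and $\#K\ge m+2$. Let $\g:K\to\H$ be continuous, let $\omega$ be a modulus of continuity, and let $M>0$. Suppose that on each $X\subseteq K$ with $\#X=m+2$, the map $\g$ agrees with a curve $\Gamma_X$ such that $\|\Gamma_X\|_{C^{m,\omega}}\le M$ and
\[
|A(\Gamma_X;a,b)|\le M\omega(b-a)\,V(\Gamma_X;a,b)\qquad\text{for all }a<b\text{ in }X.
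\]
Then $\g$ extends to a horizontal curve of class $C^{m,\sqrt\omega}$.
\end{theorem}

The quantities $A$ and $V$ are recalled in Subsection~\ref{s-taylor}. Speight and Zimmerman \cite{SZ} introduced a weighted velocity suited to $C^{m,\omega}$ curves, and the bound in Lemma~\ref{l-gap} has the form of theirs. It leads to a finiteness principle without loss of regularity \cite{PSZ2}. Drake, Israel, and Zimmerman \cite{DIZ} recently gave another answer to Whitney's question in $\H$ for $m=1$, relying on \cite{Z1}. None of these results is used below.

Section~\ref{s-prelim} fixes notation. Section~\ref{s-discrete} compares the discrete area error with the true one, and Section~\ref{s-horiz} constructs the extension. The proof of Theorem~\ref{t-main} ends in Subsection~\ref{s-main}. The rest of Section~\ref{s-proofs} contains the other proofs and two examples.

\section{Preliminaries}\label{s-prelim}

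For $p,q\in\R^2$, put $|p|=|p_1|+|p_2|$ and $p\wedge q=p_1q_2-p_2q_1$. Then $|p\wedge q|\le|p||q|$. A \emph{gap} of $K$ is a bounded component of $\R\setminus K$.

\subsection{The Heisenberg group}
We identify $\H$ with $\R^2\times\R$, with product $(p,z)*(q,z')=(p+q,\,z+z'+2\,q\wedge p)$. Maps into $\H$ are written $(u,h)$, where $u=(f,g)$ is the planar part. A $C^1$ curve is \emph{horizontal} if $h'=2(f'g-fg')$. Equivalently, $h(b)-h(a)=S_a^b(u)$ for all $a,b$, where
\[
S_a^b(u)=2\int_a^b u'\wedge u .
\]
For planar $C^1$ curves $w$ and $\psi$, integrating $\psi'\wedge w$ by parts gives
\begin{equation}\label{e-area}
S_a^b(w+\psi)-S_a^b(w)=4\int_a^b w'\wedge\psi+S_a^b(\psi)+2\bigl[\psi\wedge w\bigr]_a^b .
\end{equation}
This is the standard formula for the change of area under a perturbation, as used in \cite{PSZ}. In the proof of Theorem~\ref{t-main}, $\psi$ always vanishes at $a$ and $b$, so the last term is absent.

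\subsection{Function spaces}
In \cite{Z2}, a $C^m$ function is required to have a bounded $m$th derivative. Our extensions will be constant near $\pm\infty$, so they meet this requirement. For $u=(f,g)\in C^m(\R,\R^2)$, set
\[
\alpha_u(d)=\sup_{|s-t|\le d}|f^{(m)}(s)-f^{(m)}(t)|+\sup_{|s-t|\le d}|g^{(m)}(s)-g^{(m)}(t)|.
\]
If $u$ has compact support, then $\alpha_u$ is bounded and $\alpha_u(d)\to0$ as $d\to0$.

A \emph{modulus of continuity} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The seminorm $\|f\|_{C^{m,\omega}}$ is the supremum of $|f^{(m)}(s)-f^{(m)}(t)|/\omega(|s-t|)$ over $s\ne t$. For curves, we add the seminorms of the coordinates.

\subsection{Divided differences and interpolation polynomials}
Let $X\subseteq K$ have $m+1$ points. The \emph{interpolation polynomial} of $f$ on $X$ is the polynomial of degree at most $m$ that agrees with $f$ on $X$. Its coefficient of $t^m$ is the \emph{$m$th divided difference} $f[X]$. These differences \emph{converge uniformly on $K$} if $f[X]-f[Y]\to0$ uniformly as $\diam(X\cup Y)\to0$. Vector valued maps are treated coordinatewise.

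\begin{lemma}\label{l-rolle}
Let $u\in C^m(\R,\R^2)$, and let $J$ be a compact interval of length $d$. Let $P$ be either the interpolation polynomial of $u$ on $m+1$ points of $J$, or its Taylor polynomial of order $m$ at a point of $J$. Then
\[
|u-P|\le\alpha_u(d)\,d^m\quad\text{and}\quad|u'-P'|\le\alpha_u(d)\,d^{m-1}\qquad\text{on }J.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a coordinate of $u-P$. Each of $\rho,\rho',\dots,\rho^{(m)}$ has a zero in $J$. This is clear for the Taylor polynomial and follows from Rolle's theorem for the interpolation polynomial. Hence $\sup_J|\rho^{(k)}|\le d\sup_J|\rho^{(k+1)}|$ for $k<m$. Since $P^{(m)}$ is constant, $\sup_J|\rho^{(m)}|$ is at most the oscillation on $J$ of the corresponding coordinate of $u^{(m)}$. Now add the estimates for the two coordinates.
\end{proof}

\section{The discrete $A/V$ condition}\label{s-discrete}

\begin{definition}[\cite{Z2}]\label{d-discrete}
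Let $\g=(u,h):K\to\H$. Given $X\subseteq K$ with $\#X=m+1$, let $d=\diam X$ and let $P$ be the interpolation polynomial of $u$ on $X$. For $a<b$ in $X$, set
\[
A[X;a,b]=h(b)-h(a)-S_a^b(P),\qquad V[X;a,b]=d^{2m}+d^m\int_a^b|P'| .
\]
The map $\g$ satisfies the \emph{discrete $A/V$ condition} on $K$ if $|A[X;a,b]|/V[X;a,b]\to0$ as $d\to0$, uniformly in $X$, $a$, and $b$.
\end{definition}

The absolute value is not displayed in \cite[Definition 4.2]{Z2}, but it is intended. Without it, the map $t\mapsto(0,0,-t)$ would satisfy the condition.

Now suppose that $u$ is defined and of class $C^m$ on all of $\R$, while $h$ is given only on $K$. For $a<b$ in $K$, set
\[
D_u(a,b)=h(b)-h(a)-S_a^b(u),\qquad U_u(a,b)=(b-a)^{2m}+(b-a)^m\int_a^b|u'| .
\]

\begin{lemma}\label{l-compare}
With $X$, $d$, $a$, $b$ as above and $\alpha=\alpha_u(d)$, we have
\begin{align}
|A[X;a,b]-D_u(a,b)|&\le(4\alpha+2\alpha^2)\,V[X;a,b],\label{e-A}\\
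V[X;a,b]&\le(1+\alpha)\Bigl(\frac{d}{b-a}\Bigr)^{2m}U_u(a,b).\label{e-V}
\end{align}
\end{lemma}

\begin{proof}
The remainder $R=u-P$ vanishes at $a$ and $b$. By \eqref{e-area} and Lemma~\ref{l-rolle},
\[
|A[X;a,b]-D_u(a,b)|=\Bigl|4\int_a^bP'\wedge R+S_a^b(R)\Bigr|
\le4\alpha d^m\int_a^b|P'|+2\alpha^2d^{2m}.
\]
This gives \eqref{e-A}. Lemma~\ref{l-rolle} also gives $\int_a^b|P'|\le\int_a^b|u'|+\alpha d^m$. Since $d\ge b-a$, \eqref{e-V} follows.
\end{proof}

\section{Area and horizontality}\label{s-horiz}

\subsection{Correcting the area in one gap}

\begin{lemma}\label{l-gap}
Let $u\in C^m(\R,\R^2)$, let $\ell=b-a>0$, and let $r\ge\alpha_u(\ell)$. If $\Delta\in\R$ satisfies
\[
|\Delta|\le r^2\ell^{2m}+r\ell^m\int_a^b|u'|,
\]
then there is $\phi\in C_c^\infty((a,b),\R^2)$ such that
\[
S_a^b(u+\phi)-S_a^b(u)=\Delta\qquad\text{and}\qquad|\phi^{(k)}|\le Cr\ell^{m-k}\quad(0\le k\le m+1).
\]
The constant $C$ depends only on $m$.
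\end{lemma}

\begin{proof}
Replacing $u$ by $\ell^{-m}u(a+\ell t)$ and $\Delta$ by $\ell^{-2m}\Delta$, we may assume that $[a,b]=[0,1]$. We omit the limits from $S$ and from integrals. Exchanging the two coordinates changes the sign of $S$, so we may also assume that $\Delta\ge0$.

Give $C_c^\infty((0,1),\R^2)$ the norm $\|\psi\|=\max_{k\le m+1}\sup|\psi^{(k)}|$. If $\beta$ is a nonzero scalar test function, then $S(t\beta,\beta)=2\int\beta^2>0$. We can therefore fix $N=N(m)$ for which the open set
\[
\Omega=\{\psi:\|\psi\|<N,\ S(\psi)>1\}
\]
is nonempty. Since $\Omega$ is bounded and $\Omega=-\Omega$, the formula
\[
\nu(Q)=\sup_{\psi\in\Omega}\int Q\wedge\psi
\]
defines a seminorm on the $\R^2$-valued polynomials $Q$ of degree less than $m$. If $\nu(Q)=0$, then the linear functional $\psi\mapsto\int Q\wedge\psi$ vanishes on a nonempty open set. It then vanishes identically, and $Q=0$. Thus $\nu$ is a norm on a finite dimensional space, and $\nu(Q)\ge2c\int|Q|$ for some $c=c(m)>0$.

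Let $T$ be the Taylor polynomial of $u$ of order $m$ at $0$, and choose $\psi\in\Omega$ with $\int T'\wedge\psi\ge c\int|T'|$. By Lemma~\ref{l-rolle}, $|u'-T'|\le r$ on $[0,1]$. Hence
\[
\int u'\wedge\psi\ge c\int|u'|-(c+N)r .
\]
For $s\ge0$, the identity \eqref{e-area} now gives
\[
F(s):=S(u+s\psi)-S(u)\ge4cs\int|u'|+s\bigl(s-4(c+N)r\bigr).
\]
With $\lambda=\max\{1/(4c),\,4(c+N)+1\}$, we obtain
\[
F(\lambda r)\ge r\int|u'|+r^2\ge\Delta\ge0=F(0).
\]
By continuity, $F(s)=\Delta$ for some $s\in[0,\lambda r]$. Take $\phi=s\psi$ and $C=\lambda N$.
\end{proof}

\subsection{Lifting the corrected curve}

\begin{proposition}\label{p-lift}
Let $K\subseteq\R$ be any compact set, let $h:K\to\R$, and let $u\in C^m(\R,\R^2)$ have compact support. Suppose that
\begin{equation}\label{e-star}
\frac{|D_u(a,b)|}{U_u(a,b)}\to0\quad\text{uniformly for $a<b$ in $K$ as }b-a\to0 .
\end{equation}
Then there is a horizontal $C^m$ curve $(v,H)$ such that $H=h$ and $v^{(k)}=u^{(k)}$ on $K$ for $0\le k\le m$.
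\end{proposition}

\begin{proof}
Let $(a_j,b_j)$ be the gaps of $K$, with lengths $\ell_j$, and set
\[
\eta_j=\frac{|D_u(a_j,b_j)|}{U_u(a_j,b_j)},\qquad r_j=\max\{\alpha_u(\ell_j),\,\eta_j,\,\sqrt{\eta_j}\}.
\]
Lemma~\ref{l-gap}, with $r=r_j$ and $\Delta=D_u(a_j,b_j)$, gives a perturbation $\phi_j$ supported in $(a_j,b_j)$. If there are infinitely many gaps, then $\ell_j\to0$, so $r_j\to0$ and $\phi_j\to0$ in the $C^m$ norm. The supports are disjoint, so $\phi=\sum_j\phi_j$ converges in that norm. In particular, $\phi$ is $C^m$, and $\phi,\phi',\dots,\phi^{(m)}$ vanish outside the gaps.

Put $t_0=\min K$ and define
\[
v=u+\phi,\qquad H(t)=h(t_0)+S_{t_0}^t(v).
\]
The curve $(v,H)$ is horizontal. It is $C^m$ because $H'=2v'\wedge v$ is $C^{m-1}$, and it is constant near $\pm\infty$.

It remains to show that $E=h-H$ vanishes on $K$. For $a<b$ in $K$, \eqref{e-area} gives
\[
E(b)-E(a)=D_u(a,b)-4\int_a^bu'\wedge\phi-S_a^b(\phi).
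\]
If $(a,b)$ is a gap, this is zero by the choice of $\phi_j$. In general, $u'$ and $\phi'$ are bounded and $\phi(a)=0$, so the last two terms are $O((b-a)^2)$. When $b-a$ is small, the first term is also $O((b-a)^2)$, by \eqref{e-star}. Thus there is a constant $L$ with $|E(b)-E(a)|\le L(b-a)^2$ for all sufficiently close $a,b\in K$.

Fix $t\in K$ with $t>t_0$ and a small $\delta>0$. Cut $[t_0,t]$ into finitely many closed intervals of length at most $\delta$. From each one that meets $K$, select its first and last points in $K$. This produces points $t_0<t_1<\dots<t_n=t$ of $K$ in which each step either has length at most $\delta$ or crosses a single gap. Since $E(t_0)=0$, summing over the steps gives $|E(t)|\le L\delta(t-t_0)$. Let $\delta\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{s-proofs}

We may multiply a planar extension by a smooth cutoff equal to $1$ near $[\min K,\max K]$ without changing any of the quantities $A$, $V$, $D_u$, $U_u$ on $K$. We therefore take the extension $u$ to have compact support.

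\subsection{Whitney's question in $\H$}\label{s-main}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Suppose first that $\g$ has a horizontal $C^m$ extension, with planar part $u$. Theorem~\ref{t-whitney} gives (1). Horizontality gives $D_u=0$ on $K$, so (2) follows from \eqref{e-A}.

Conversely, assume (1) and (2). By Theorem~\ref{t-whitney}, the planar part of $\g$ has a $C^m$ extension $u$. Let $a<b$ be points of $K$. There are only finitely many isolated points, so $a$ is not isolated once $b-a$ is small enough. As in \cite[Lemma 4.5]{Z2}, we then add $m-1$ points of $K$ close to $a$ to obtain a set $X\subseteq K$ with
\begin{equation}\label{e-X}
a,b\in X,\qquad\#X=m+1,\qquad\diam X\le2(b-a).
\end{equation}
With $\alpha=\alpha_u(2(b-a))$, Lemma~\ref{l-compare} gives
\[
\frac{|D_u(a,b)|}{U_u(a,b)}\le4^m(1+\alpha)\left(\frac{|A[X;a,b]|}{V[X;a,b]}+4\alpha+2\alpha^2\right).
\]
By (2), the right side tends to $0$ uniformly as $b-a\to0$. Proposition~\ref{p-lift} now provides the extension.
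\end{proof}

Note that the converse used condition (1) only for $f$ and $g$.

\subsection{The case $m=1$}

\begin{proof}[Proof of Theorem~\ref{t-one}]
When $m=1$, the set $X=\{a,b\}$ satisfies \eqref{e-X}. The preceding proof therefore applies to every compact set, with (1) required only of $f$ and $g$. For this $X$, the polynomial $P$ is affine, and $A[X;a,b]$ is the left side of \eqref{e-pansu}. Either side of the asserted equivalence implies that $u$ is Lipschitz on $K$. Hence
\[
V[X;a,b]=(b-a)^2+(b-a)|u(b)-u(a)|
\]
is comparable to $(b-a)^2$, and the discrete $A/V$ condition is equivalent to \eqref{e-pansu}.
\end{proof}

\subsection{The $A/V$ condition}\label{s-taylor}
Let $\Gamma=(w,h)$ be a $C^m$ curve and let $\ell=b-a>0$. Let $T$ be the Taylor polynomial of $w$ of order $m$ at $a$, and put $R=w-T$. The quantities introduced in \cite{PSZ} are
\[
A(\Gamma;a,b)=h(b)-h(a)-S_a^b(T)+2\,T(a)\wedge R(b),\qquad V(\Gamma;a,b)=\ell^{2m}+\ell^m\int_a^b|T'| .
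\]
Since $R(a)=0$, the identity \eqref{e-area} gives
\[
A(\Gamma;a,b)-D_w(a,b)=4\int_a^bT'\wedge R+S_a^b(R)+2R(b)\wedge\bigl(T(b)-T(a)\bigr).
\]
By Lemma~\ref{l-rolle}, with $\alpha=\alpha_w(\ell)$, this is at most $(6\alpha+2\alpha^2)V(\Gamma;a,b)$ in absolute value, and $V(\Gamma;a,b)\le(1+\alpha)U_w(a,b)$. Therefore
\begin{equation}\label{e-taylor}
\frac{|D_w(a,b)|}{U_w(a,b)}\le(1+\alpha)\left(\frac{|A(\Gamma;a,b)|}{V(\Gamma;a,b)}+6\alpha+2\alpha^2\right).
\end{equation}

The curve $\Gamma$ satisfies the \emph{$A/V$ condition} on $K$ if $|A|/V\to0$ uniformly for $a<b$ in $K$ as $b-a\to0$. By \eqref{e-taylor} and Proposition~\ref{p-lift}, such a curve agrees on $K$ with a horizontal $C^m$ curve whose planar part has the same derivatives on $K$. Here $K$ is any compact set. Together with Whitney's theorem on prescribed derivatives \cite{W1}, this recovers the sufficiency part of \cite[Theorem 1.1]{PSZ}. It also gives the sufficiency part of \cite[Theorem 1.6]{Z2}, in which $\Gamma=W\g$ is obtained by applying Whitney's linear extension operator $W$ to each coordinate of $\g$.

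\subsection{The finiteness principle}
We use the scalar finiteness principle of Whitney \cite{W2}, in the form due to Brudnyi and Shvartsman \cite{BS}. It states that a continuous $f:K\to\R$ with $\#K\ge m+2$ has a $C^{m,\omega}$ extension if its restrictions to sets of $m+2$ points have extensions with uniformly bounded $C^{m,\omega}$ seminorms.

If $\sigma$ is a modulus of continuity, then $\sigma(t)/t$ is nonincreasing. In particular, bounded Lipschitz functions have modulus a multiple of $\sigma$, and multiplication by a smooth cutoff preserves $C^{m,\sigma}$.

\begin{proof}[Proof of Theorem~\ref{t-finite}]
The scalar principle gives a compactly supported $C^{m,\omega}$ extension $u$ of the planar part of $\g$. Below, $C$ denotes constants that do not depend on the points or gaps considered.

Let $a<b$ be points of $K$ with $\ell=b-a$ small. Choose $Y$ as in \eqref{e-X}, add one more point of $K$ to obtain a set $X$, and let $w$ be the planar part of $\Gamma_X$. Both $\alpha_u(2\ell)$ and $\alpha_w(2\ell)$ are at most $C\omega(\ell)$. By hypothesis and \eqref{e-taylor},
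\[
|D_w(a,b)|\le C\omega(\ell)\,U_w(a,b).
\]
The curves $u$ and $w$ have the same interpolation polynomial on $Y$. Lemma~\ref{l-rolle} thus gives $U_w(a,b)\le CU_u(a,b)$, and Lemma~\ref{l-compare}, applied to both curves, gives
\[
|D_u(a,b)-D_w(a,b)|\le C\omega(\ell)\,V[Y;a,b]\le C\omega(\ell)\,U_u(a,b).
\]
Hence $|D_u(a,b)|\le C\omega(\ell)\,U_u(a,b)$, and Proposition~\ref{p-lift} applies.

Let $\sigma=\sqrt\omega$, which is again a modulus of continuity. In the proof of the proposition we now have $r_j\le C\sigma(\ell_j)$, after enlarging $C$ to cover the finitely many long gaps. For $s,t\in[a_j,b_j]$, the bound on $\phi_j^{(m+1)}$ gives
\[
|\phi^{(m)}(s)-\phi^{(m)}(t)|\le C\,\frac{\sigma(\ell_j)}{\ell_j}\,|s-t|\le C\sigma(|s-t|).
\]
Since $\phi^{(m)}$ vanishes outside the gaps, the bound $2C\sigma(|s-t|)$ follows for all $s$ and $t$ by passing through the endpoints of the gaps that contain them. Also $u\in C^{m,\sigma}$, because $u^{(m)}$ is bounded and $\omega\le C\sigma$ on $[0,1]$. Thus $v=u+\phi$ is a compactly supported $C^{m,\sigma}$ curve. Finally, $H^{(m)}$ is a sum of products of derivatives of $v$ of order at most $m$, so $H\in C^{m,\sigma}$ as well.
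\end{proof}

\subsection{Infinitely many isolated points}
We close with two examples on the same set. For $n\ge2$, let $a_n=2^{-n}$ and $b_n=a_n+a_n^2$, and put $K=\{0\}\cup\{a_n,b_n:n\ge2\}$. Fix $\chi\in C_c^\infty((2/3,4/3))$ equal to $1$ on $[1,5/4]$. The functions $\chi_n(t)=\chi(t/a_n)$ have disjoint supports, and both series below converge in the $C^m$ norm.

\smallskip
\noindent\emph{Theorem~\ref{t-main} fails on $K$ for $m\ge2$.} Take $u=0$ and $h(t)=\sum_na_n^{2m-1}(t-a_n)\chi_n(t)$. Then (1) holds. On $K$, we have $h(b_n)=a_n^{2m+1}$, and $h=0$ at all other points. A subset $X$ of $K$ with at least three points that contains $b_n$ has diameter at least $a_n/3$. Hence $|A[X;a,b]|\le(3\diam X)^{2m+1}$, and (2) holds.

Suppose $(v,H)$ were a horizontal $C^m$ extension. Since $v=0$ on $K$, Rolle's theorem shows that the derivatives of $v$ up to order $m$ vanish at $0$. Thus $|v''|\le Ca_n^{m-2}$ on $[a_n,b_n]$. As $v$ vanishes at both endpoints, $|v'|\le Ca_n^m$ and $|v|\le Ca_n^{m+2}$ on this interval. It follows that $a_n^{2m+1}=S_{a_n}^{b_n}(v)\le Ca_n^{2m+4}$, which is false for large $n$.

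\smallskip
\noindent\emph{The necessity part of \cite[Theorem 1.6]{Z2} fails on $K$ for $m\ge3$.} That part asserts that $W\g$ satisfies the $A/V$ condition whenever $\g\in C^m_\H(K)$. Let $\g$ be the restriction to $K$ of the horizontal $C^m$ curve given by
\[
f(t)=t,\qquad g(t)=\sum_na_n^{m-3/2}(t-a_n)(b_n-t)\chi_n(t),\qquad h(t)=S_0^t(f,g).
\]
Since $g|_K=0$ and $W$ is linear, the second coordinate of $W\g$ vanishes identically. Therefore
\[
A(W\g;a_n,b_n)=h(b_n)-h(a_n)=4\int_{a_n}^{b_n}g=\tfrac23\,a_n^{m+9/2},
\]
whereas $V(W\g;a_n,b_n)\le Ca_n^{2m+2}$. The ratio tends to infinity. This is why only the sufficiency part of that theorem appears in Subsection~\ref{s-taylor}.

\end{document}
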